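\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ParE}{\widehat{\theta}_n}
\newcommand{\Sh}{\widehat{S}_n}

\title{A short proof of the limit theorem for the variational estimator
of a spatial point process intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong consistency and asymptotic normality
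of the variational estimator of Coeurjolly and M\o ller for a log-linear
intensity function, under their conditions. No central limit theorem is
quoted: normality follows from a telescoping identity for the
characteristic function and the classical covariance inequality for
strong mixing. The proof also shows that the published statement needs a
correction. If the test function does not vanish on the boundary of the
observation window, a centring term may be required. We determine exactly
when it can be omitted and give a Poisson example where it cannot.
\end{abstract}

\section{Introduction}\label{secintro}

The intensity function of a spatial point process $\bX$ on $\RR^d$ is
commonly modelled as
\begin{equation}\label{erho}
\rho(u)=\exp\bigl(\beta+\theta^\top z(u)\bigr),\qquad u\in\RR^d,
\end{equation}
with a known covariate function $z:\RR^d\to\RR^p$ and unknown
$\beta\in\RR$ and $\theta\in\RR^p$. Building on work of Almeida and Gidas
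\cite{AG} for Markov random fields and of Baddeley and Dereudre \cite{BD}
for Gibbs point processes, Coeurjolly and M\o ller \cite{CM} used
integration by parts to obtain an estimator of $\theta$ in closed form.
Their main result (\cite{CM}, Theorem~3.5) states that, as the
observation window expands, this estimator (a) eventually exists, (b) is
strongly consistent, and (c) is asymptotically normal.

The proof in \cite{CM} has two layers. In the first, the window is
replaced by a union of lattice cubes, the test function is cut off
smoothly at a growing scale, and the two resulting estimating functions
and their covariance matrices are compared. The second layer is a central
limit theorem for mixing random fields, quoted from Kar\'acsony
\cite{Kar} and descending from Bolthausen \cite{Bol} and Guyon
\cite{Guy}. Bolthausen's argument truncates the variables, tunes a
neighbourhood radius to the mixing rate, and bounds a sum of covariances
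over four lattice indices. Later theorems of this family include those of
Biscio and Waagepetersen \cite{BW} for point processes and of Jalilian
\textit{et al.} \cite{JPXW} for space-time fields.

The present paper removes the first layer and replaces the second by a
direct calculation. We keep the given window and test function, and
compute the mean of the estimating function by the fundamental theorem of
calculus. For its characteristic function $\phi$, after standardization,
we write $\phi'(t)+t\phi(t)$ exactly as a sum over pairs of cubes, and
bound a term in one way if the cubes are distant and in another if they
are close. There is no truncation, blocking or four-index sum. Apart from
textbook facts, the only result quoted is the covariance inequality
(\ref{edav}).

The ingredients of this calculation have a history. The use of
$\phi'(t)+t\phi(t)$ is the form of Stein's method \cite{Ste} due to
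Tikhomirov \cite{Tik}, and is also the starting point of \cite{Bol}. The
closest precedent for our expansion is the decomposition of Sunklodas
\cite{Sun}, which telescopes over shells around each site in order to
obtain rates of convergence; see also Lepp\"anen and Stenlund \cite{LS}.
Expansions one site at a time occur in Dedecker \cite{Ded}, and orderings
of the sites by distance in Delyon \cite{Del}. We claim no novelty for
these devices or for the statement of Lemma~\ref{lemclt}. Our observation
is that, when no rate is sought, they reduce the whole limit theorem to
two elementary bounds.

One part of the published theorem cannot be proved, because it is false.
Two kinds of test function are allowed in \cite{CM}: fixed ones, called
case~(A), and ones which are cut off at the boundary of the window,
called case~(B). Under the original conditions, we prove (a) and (b) in
both cases and (c) in case~(B), all as stated there. In case~(A),
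statement (c) holds if and only if an explicit boundary term is
negligible, which the conditions do not guarantee. With this term as
centring, asymptotic normality holds in all cases.

Section~\ref{secset} fixes the notation, and Section~\ref{secest}
presents the estimator, the conditions and the theorem. The theorem is
proved in Appendix~\ref{appA}. Appendix~\ref{appB} contains the
counterexample to the uncentred statement.

\section{Preliminaries}\label{secset}

We regard $\bX$ as a random locally finite subset of $\RR^d$ and put
$\bX_W=\bX\cap W$. The symbol $|\cdot|$ stands for Lebesgue measure,
cardinality, modulus or the maximum norm on $\ZZ^d$, according to its
argument, while $\|\cdot\|$ is the Euclidean norm or the corresponding
operator norm. We write $\|U\|_s$ for the $L^s$-norm of a random variable
and $\|g\|_\infty=\sup_u\|g(u)\|$ for a function. For square matrices,
symmetric or not, $M\ge M'$ means that $x^\top(M-M')x\ge0$ for all $x$.
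As in \cite{CM},
\[
\div g=\partial g/\partial u_1+\cdots+\partial g/\partial u_d,
\]
applied to each coordinate of $g$ if $g$ is vector valued.

The product densities $\rho^{(k)}$, with $\rho^{(1)}=\rho$, are defined
by the Campbell formulae
\begin{equation}\label{ecamp}
\E\sum^{\neq}_{u_1,\ldots,u_k\in\bX}g(u_1,\ldots,u_k)
=\int g(u_1,\ldots,u_k)\rho^{(k)}(u_1,\ldots,u_k)\dd u_1\cdots\dd u_k
\end{equation}
for Borel functions $g\ge0$, the sum being over distinct points; see
M\o ller and Waagepetersen \cite{MW}.

For $\sigma$-algebras $\mathcal G$ and $\mathcal H$, let
$\alpha(\mathcal G,\mathcal H)$ be the supremum of
$|P(G\cap H)-P(G)P(H)|$ over $G\in\mathcal G$ and $H\in\mathcal H$. Let
$\alpha_{2,\infty}(m)$ be the supremum of
$\alpha(\sigma(\bX_{\Lambda}),\sigma(\bX_{\Lambda'}))$ over Borel sets
$\Lambda,\Lambda'$ at distance at least $m$ with $|\Lambda|\le2$. We use
the inequality of Davydov \cite{Dav} in the form given by Doukhan
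(\cite{Dou}, Section~1.2.2): if the real variables $U$ and $V$ are
$\mathcal G$- and $\mathcal H$-measurable, respectively, and
$s,s'\in[1,\infty]$ satisfy $1/s+1/s'<1$, then
\begin{equation}\label{edav}
|\Cov(U,V)|\le8\,\alpha(\mathcal G,\mathcal H)^{1-1/s-1/s'}
\|U\|_s\|V\|_{s'}.
\end{equation}
For complex variables we set $\Cov(U,V)=\E UV-\E U\,\E V$. Separating
real and imaginary parts gives (\ref{edav}) with $32$ in place of $8$.

\section{The variational estimator}\label{secest}

\subsection{Basic identity}

Let $z$ and a test function $h:\RR^d\to\RR^p$ be continuously
differentiable, and put
\[
f(u)=h(u)\div z(u)^\top\theta+\div h(u).
\]

\begin{proposition}\label{propid}
Let $W$ be compact and convex, and let $a(W)$ be the $(d-1)$-dimensional
volume of its orthogonal projection along $(1,\ldots,1)^\top$. Then
\[
\E\sum_{u\in\bX_W}f(u)=\int_W\div(\rho h)(u)\dd u,
\]
and the norm of this vector is at most
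$2\sqrt d\,a(W)\sup_{u\in\partial W}\|\rho(u)h(u)\|$.
\end{proposition}

\begin{proof}
By (\ref{erho}), $\rho f=\div(\rho h)$, so the identity follows from
(\ref{ecamp}). The operator $\div$ is $\sqrt d$ times the derivative
along the unit vector $(1,\ldots,1)^\top/\sqrt d$. A line in this
direction which meets $W$ does so in a segment with endpoints
$u^-,u^+\in\partial W$, and the integral of $\div(\rho h)$ over the
segment is $\sqrt d\,\{(\rho h)(u^+)-(\rho h)(u^-)\}$. Now integrate over
the lines.
\end{proof}

\subsection{Definition of the estimator}

For windows $W_n$ and test functions $h^{(n)}$, $n=1,2,\ldots\,$, let
\[
\Sh=\sum_{u\in\bX_{W_n}}h^{(n)}(u)\div z(u)^\top,\qquad
b_n=\sum_{u\in\bX_{W_n}}\div h^{(n)}(u).
\]
The variational estimator is $\ParE=-\Sh^{-1}b_n$ when $\Sh$ is
invertible; otherwise its value is immaterial and we take it to be $0$.
The test functions considered in \cite{CM} are
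\begin{itemize}
\item[(A)] $h^{(n)}=k$ for a fixed function $k$;
\item[(B)] $h^{(n)}=\eta_{W_n}k$, where $\eta_{W_n}$ is a mollified
indicator function which is zero outside $W_n$.
\end{itemize}
We shall not need the precise form of $\eta_{W_n}$. Indeed, we allow any
sequence $h^{(n)}$ which meets the conditions below.

\subsection{Asymptotic results}

\subsubsection{Conditions}

Write $f^{(n)}$ for $f$ when $h=h^{(n)}$. The estimating function at the
true parameter is
\[
F_n=\Sh\theta+b_n=\sum_{u\in\bX_{W_n}}f^{(n)}(u).
\]
Define
\begin{align*}
S_n&=\int_{W_n}h^{(n)}(u)\div z(u)^\top\rho(u)\dd u,\qquad
B_n=\int_{W_n}\div\bigl(\rho h^{(n)}\bigr)(u)\dd u,\\
\Sigma_n&=\int_{W_n}f^{(n)}(u)f^{(n)}(u)^\top\rho(u)\dd u
+\int_{W_n^2}f^{(n)}(u)f^{(n)}(v)^\top
\bigl\{\rho^{(2)}(u,v)-\rho(u)\rho(v)\bigr\}\dd u\dd v.
\end{align*}
The conditions are those of \cite{CM}, with the same numbering.
\begin{itemize}
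\item[(i)] $W_n=nA$ for a compact convex set $A$ having the origin as an
interior point.
\item[(ii)] The functions $z$ and $h^{(n)}$ are continuously
differentiable, and $z$, $\div z$, $h^{(n)}$ and $\div h^{(n)}$ are
bounded on $\RR^d$, uniformly in $n$.
\item[(iii)] $S_n/|W_n|\ge I_0$ for a positive definite matrix $I_0$ and
all large $n$.
\item[(iv)] For some integer $\delta\ge1$, the product densities
$\rho^{(1)},\ldots,\rho^{(2+\delta)}$ exist and are bounded.
\item[(v)] $\alpha_{2,\infty}(m)=O(m^{-\nu})$ for some
$\nu>d(2+\delta)/\delta$.
\item[(vi)] $\Sigma_n/|W_n|\ge I_0'$ for a positive definite matrix
$I_0'$ and all large $n$.
\end{itemize}
By (\ref{ecamp}) and Proposition~\ref{propid}, we have $S_n=\E\Sh$,
$B_n=\E F_n$ and $\Sigma_n=\Var F_n$. Since $a(W_n)=n^{d-1}a(A)$ and
$\rho h^{(n)}$ is uniformly bounded, the proposition also gives
\begin{equation}\label{ebias}
B_n=O(n^{d-1}),\qquad\text{and}\qquad
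B_n=0\ \text{ if $h^{(n)}=0$ on $\partial W_n$}.
\end{equation}
By continuity, the second alternative applies in case (B).

\subsubsection{Main result}

Let $\Sigma_n^{-1/2}$ be the inverse of any square matrix
$\Sigma_n^{1/2}$ with $\Sigma_n^{1/2}(\Sigma_n^{1/2})^\top=\Sigma_n$, and
let $I_p$ be the identity matrix.

\begin{theorem}\label{thmmain}
Suppose that $d\ge2$ and that \textup{(i)--(vi)} hold.
\begin{itemize}
\item[\textup{(a)}] Almost surely, $\Sh$ is invertible for all large $n$.
\item[\textup{(b)}] $\ParE\to\theta$ almost surely.
\item[\textup{(c)}] $\Sigma_n^{-1/2}\bigl\{S_n(\ParE-\theta)+B_n\bigr\}
\stackrel{d}{\longrightarrow}\mathcal N(0,I_p)$.
\item[\textup{(d)}] The convergence
\begin{equation}\label{euncentred}
\Sigma_n^{-1/2}S_n(\ParE-\theta)
\stackrel{d}{\longrightarrow}\mathcal N(0,I_p)
\end{equation}
holds if and only if $B_n=o(n^{d/2})$. In particular, it holds whenever
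$h^{(n)}$ vanishes on $\partial W_n$, and hence in case \textup{(B)}.
\end{itemize}
\end{theorem}

Theorem~3.5 of \cite{CM} consists of (a), (b) and the assertion that
(\ref{euncentred}) always holds. However, the order $n^{d-1}$ in
(\ref{ebias}) can be attained in case (A), and $d-1\ge d/2$; see
Appendix~\ref{appB}. The gap is in Lemma~A.3(III) of \cite{CM}. There the
difference between $F_n$ and its cut-off version is claimed to be
$o_P(n^{d/2})$ on the basis of a variance bound, but the mean of that
difference is $B_n$.

\appendix

\section{Proofs}\label{appA}

Conditions (i)--(vi) are in force, and $C$ denotes a finite constant
which may change from line to line. It never depends on $n$, on lattice
indices, or on the variables $r$, $m$ and $t$ below. Put
\[
q=2+\delta\ge3,\qquad \kappa=\nu(1-2/q)>d.
\]
Partition $\RR^d$ into the cubes $\Delta_j=j+(-1/2,1/2]^d$, $j\in\ZZ^d$.
The set $\mathcal I_n=\{j:\Delta_j\cap W_n\ne\varnothing\}$ has at most
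$Cn^d$ elements.

Suppose that $U$ is determined by $\bX$ in at most two cubes, that $V$ is
determined by $\bX$ in any collection of cubes, and that $|j-l|\ge r\ge0$
whenever $\Delta_j$ is in the first collection and $\Delta_l$ in the
second. Then
\begin{equation}\label{ecov}
|\Cov(U,V)|\le C(1+r)^{-\kappa}
\min\bigl\{\|U\|_q\|V\|_q,\ \|U\|_{q/2}\|V\|_\infty\bigr\}.
\end{equation}
For $r<2$ this follows from H\"older's inequality. For $r\ge2$ it follows
from (\ref{edav}) and (v), as the two regions are at distance at least
$r-1$.

\begin{lemma}\label{lemvar}
For a bounded real Borel function $\psi$ and $j\in\mathcal I_n$, let
$\xi_j$ be the sum of $\psi(u)$ over $u\in\bX\cap W_n\cap\Delta_j$, minus
its mean. Then, with $C$ independent of $\psi$,
\[
\|\xi_j\|_q\le C\|\psi\|_\infty,\qquad
\Var\sum_{u\in\bX_{W_n}}\psi(u)\le Cn^d\|\psi\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Let $N_j=|\bX\cap\Delta_j|$. Its $q$th moment is a fixed linear
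combination of its first $q$ factorial moments, which are bounded
uniformly in $j$ by (\ref{ecamp}) and (iv). Hence
$\|\xi_j\|_q\le2\|\psi\|_\infty\|N_j\|_q\le C\|\psi\|_\infty$. By
(\ref{ecov}), the variance is at most
$C\|\psi\|_\infty^2\sum_{j,k\in\mathcal I_n}(1+|j-k|)^{-\kappa}$, and
$\kappa>d$.
\end{proof}

\begin{lemma}\label{lemclt}
Let $\psi_n$ be real Borel functions with
$\|\psi_n\|_\infty\le Cn^{-d/2}$, and let $T_n$ be
$\sum_{u\in\bX_{W_n}}\psi_n(u)$ minus its mean. If $\Var T_n=1$ for all
large $n$, then $T_n\stackrel{d}{\longrightarrow}\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
Fix a large $n$ and let all indices range over $\mathcal I_n$. By
Lemma~\ref{lemvar}, $T=T_n=\sum_j\xi_j$ with $\E\xi_j=0$ and
$\|\xi_j\|_q\le Cn^{-d/2}$. Let $\phi(t)=\E e^{\ii tT}$.

\textit{The identity.} For each $j$, list the indices $l$ in order of
non-decreasing $|l-j|$, breaking ties arbitrarily. Let $T_{jk}$ be the
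sum of those $\xi_l$ for which $l$ comes after $k$ in this list. Removing
the terms of $T$ one at a time gives
\[
e^{\ii tT}-1=\sum_kV_{jk},\qquad
V_{jk}=\bigl(e^{\ii t\xi_k}-1\bigr)e^{\ii tT_{jk}}.
\]
Since $\phi'(t)=\ii\sum_j\E\{\xi_j(e^{\ii tT}-1)\}$ and
$\sum_{j,k}\E(\xi_j\xi_k)=1$, we obtain
\begin{equation}\label{eid}
\phi'(t)+t\phi(t)=\ii\sum_{j,k}D_{jk},\qquad
D_{jk}=\E(\xi_jV_{jk})-\ii t\,\E(\xi_j\xi_k)\,\phi(t).
\end{equation}
Let $m\ge1$ be an integer.

\textit{Distant pairs, $|j-k|>m$.} The variable $V_{jk}$ involves only
cubes $\Delta_l$ with $|l-j|\ge|k-j|$, and $|V_{jk}|\le|t||\xi_k|$. As
$\E\xi_j=0$, (\ref{ecov}) applies to both terms of $D_{jk}$ and gives
\begin{equation}\label{efar}
|D_{jk}|\le C|t|\,n^{-d}(1+|j-k|)^{-\kappa}.
\end{equation}

\textit{Close pairs, $|j-k|\le m$.} Put
\[
T'=\sum_{l:\,|l-j|>2m}\xi_l,\qquad R=\sum_{l:\,|l-j|\le2m}|\xi_l|,
\]
so that $\|R\|_3\le Cm^dn^{-d/2}$. Every term of $T'$ occurs in $T_{jk}$,
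and therefore $|T_{jk}-T'|$, $|T-T'|$ and $|\xi_k|$ are all at most $R$.
From $|e^{\ii x}-1-\ii x|\le x^2/2$ and
$|e^{\ii x}-e^{\ii y}|\le|x-y|$ we get
\[
\bigl|V_{jk}-\ii t\xi_ke^{\ii tT'}\bigr|\le2t^2|\xi_k|R,\qquad
\bigl|\phi(t)-\E e^{\ii tT'}\bigr|\le|t|\,\E R.
\]
Inserting these in $D_{jk}$ and using H\"older's inequality,
\[
\bigl|D_{jk}-\ii t\Cov\bigl(\xi_j\xi_k,e^{\ii tT'}\bigr)\bigr|
\le3t^2\|\xi_j\|_3\|\xi_k\|_3\|R\|_3.
\]
The indices in $T'$ are further than $m$ from both $j$ and $k$, and
$\|\xi_j\xi_k\|_{q/2}\le Cn^{-d}$. So (\ref{ecov}) yields
\begin{equation}\label{enear}
|D_{jk}|\le Cn^{-d}\bigl(|t|\,m^{-\kappa}+t^2m^dn^{-d/2}\bigr).
\end{equation}

\textit{Summation.} There are at most $Cn^d$ indices $j$. For each of
them, at most $Cm^d$ indices $k$ are close, and the sum of
$(1+|j-k|)^{-\kappa}$ over the distant ones is at most $Cm^{d-\kappa}$.
Thus (\ref{eid})--(\ref{enear}) give
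\[
|\phi'(t)+t\phi(t)|\le C\bigl(|t|\,m^{d-\kappa}+t^2m^{2d}n^{-d/2}\bigr).
\]
With $m=\lceil n^{1/5}\rceil$, the right-hand side tends to $0$ as
$n\to\infty$, uniformly on bounded sets of $t$. Consequently
\[
e^{t^2/2}\phi(t)-1=\int_0^te^{s^2/2}\{\phi'(s)+s\phi(s)\}\dd s\to0,
\]
and L\'evy's continuity theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By (ii) and Lemma~\ref{lemvar}, applied to each entry,
\begin{equation}\label{eL2}
\E\|\Sh-S_n\|^2+\E\|F_n-B_n\|^2\le Cn^d.
\end{equation}
As $d\ge2$, the series
$\sum_nn^{-2d}(\|\Sh-S_n\|^2+\|F_n-B_n\|^2)$ has finite mean, so its
terms tend to $0$ almost surely. Together with (\ref{ebias}), this shows
that
\begin{equation}\label{eas}
\Sh-S_n=o(n^d)\quad\text{and}\quad F_n=o(n^d)\qquad\text{almost surely}.
\end{equation}

(a): By (iii) and (\ref{eas}), there is a constant $c>0$ such that,
almost surely, for all large $n$ and all unit vectors $x$, we have
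$\|\Sh x\|\ge x^\top\Sh x\ge cn^d$. Then $\Sh$ is invertible and
$\|\Sh^{-1}\|\le c^{-1}n^{-d}$.

(b): When $\Sh$ is invertible, $\ParE-\theta=-\Sh^{-1}F_n$. This tends to
$0$ almost surely by the last bound and (\ref{eas}).

(c): When $\Sh$ is invertible, the same equation can be written as
\begin{equation}\label{elin}
S_n(\ParE-\theta)+B_n=-(F_n-B_n)-(\Sh-S_n)(\ParE-\theta).
\end{equation}
The last term is $o_P(n^{d/2})$ by (\ref{eL2}) and (b). By (vi), for
large $n$,
\[
\|\Sigma_n^{-1/2}\|^2=\|\Sigma_n^{-1}\|\le Cn^{-d}.
\]
Hence, for each unit vector $x$, the functions
$\psi_n=-x^\top\Sigma_n^{-1/2}f^{(n)}$ satisfy the assumptions of
Lemma~\ref{lemclt}, with $T_n=-x^\top\Sigma_n^{-1/2}(F_n-B_n)$. The
Cram\'er--Wold device gives
$-\Sigma_n^{-1/2}(F_n-B_n)\stackrel{d}{\longrightarrow}\mathcal N(0,I_p)$.
Now (c) follows from (\ref{elin}), (a) and Slutsky's lemma.

(d): The statistics in (c) and (\ref{euncentred}) differ by the
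non-random vector $\mu_n=\Sigma_n^{-1/2}B_n$. Comparing characteristic
functions, (\ref{euncentred}) holds if and only if
$e^{\ii x^\top\mu_n}\to1$ for every $x\in\RR^p$, that is, if and only if
$\mu_n\to0$. By (vi) and (\ref{eL2}), the eigenvalues of $\Sigma_n$ lie
between $n^d/C$ and $Cn^d$ for large $n$. Since
$\|\mu_n\|^2=B_n^\top\Sigma_n^{-1}B_n$, it follows that $\mu_n\to0$ if
and only if $B_n=o(n^{d/2})$. The last assertion follows from
(\ref{ebias}).
\end{proof}

\section{The boundary term for a Poisson process}\label{appB}

Let $d\ge2$, $p=1$ and $\beta=\theta=0$, and let $\bX$ be the Poisson
process of unit intensity. Take $W_n=[-n,n]^d$ and
\[
z(u)=-\frac2\pi\cos\frac{\pi u_1}2,\qquad
h^{(n)}(u)=\div z(u)=\sin\frac{\pi u_1}2.
\]
This is case (A), with the test function $\div z$ proposed in \cite{CM}.
Conditions (i) and (ii) are clear, and (iv) and (v) hold because
$\rho^{(k)}=1$ for all $k$ and $\alpha_{2,\infty}(m)=0$ for $m\ge1$.
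Here $f^{(n)}(u)=(\pi/2)\cos(\pi u_1/2)$, and integration gives
\[
S_n=\frac12(2n)^d,\qquad \Sigma_n=\frac{\pi^2}8(2n)^d,\qquad
B_n=2(2n)^{d-1}\sin\frac{\pi n}2.
\]
Thus (iii) and (vi) hold as well, while
\[
\Sigma_n^{-1/2}B_n=\frac{4\sqrt2}\pi\,(2n)^{d/2-1}\sin\frac{\pi n}2
\]
does not tend to $0$. By Theorem~\ref{thmmain}(d), (\ref{euncentred})
fails in every dimension $d\ge2$.

More precisely, when $d=2$, Theorem~\ref{thmmain}(c) shows that the
statistic in (\ref{euncentred}) converges to
$\mathcal N(-4\sqrt2/\pi,1)$ along $n\equiv1\pmod4$. Along this sequence,
a nominal $95\%$ confidence interval based on (\ref{euncentred}) has
limiting coverage of about $56\%$. When $d\ge3$, the sequence of
statistics is not tight.

The boundary term can also vanish in case (A). If $W_n=[-n,n]^d$ and both
$z$ and $k$ have period $1$ in each coordinate, then every partial
derivative of $\rho k$ integrates to zero over $W_n$, so $B_n=0$. This
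covers the trigonometric model treated in Appendix~B of \cite{CM}, which
therefore needs no centring.

\end{document}
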